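\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Trp}{\mathrm{Tr}^{+}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Stochastic Oscillatory Integrals, Magnetic Heat Kernels and Exact Decay Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact decay rate of the characteristic function of a stochastic line integral along the Brownian bridge, on every closed Riemannian manifold of dimension at least two and for almost every smooth one-form. The rate is the duration of the bridge times the lowest eigenvalue of the associated magnetic Laplacian, and it does not depend on the endpoints. In particular, the known spectral upper bound is sharp for almost every form, although it fails to be sharp in symmetric examples. In dimensions four and higher the decay is exponential, while on surfaces it is stretched exponential with exponent $2/3$.
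\end{abstract}

\section{Introduction and Main Results}

A stochastic oscillatory integral is an integral over a space of Brownian paths whose integrand has a large imaginary exponent. In finite dimensions, the size of such an integral is found by the method of stationary phase. On path space no general method of this kind is available, and the search for one goes back to Malliavin \cite{Mal}; see also \cite{IM}, \cite{MT}. The central example of a phase is the stochastic line integral of a one-form. Here even the following first question has remained open.

\begin{quote}
\textbf{Q:} \emph{At which exact rate does the oscillatory integral of a stochastic line integral decay as the frequency tends to infinity?}
\end{quote}

We answer it for almost every smooth one-form on a closed manifold.

\medskip

\textbf{The setup.} Let $M$ be a closed connected Riemannian manifold of dimension $n\geq 2$, and let $p_t(x,y)$ be the heat kernel of $\Delta=d^*d$. Fix $t>0$ and $x,y\in M$. For a smooth real one-form $\theta$, set
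\begin{equation}\label{Integral}
 I(\lambda)=\mathbb{E}^t_{xy}\left[\exp\left(i\lambda\int_0^t\theta(\circ\, d\gamma)\right)\right].
\end{equation}
The expectation is over the bridge $\gamma$ from $x$ to $y$ in time $t$ of the diffusion generated by $-\Delta$, and the line integral is a Stratonovich integral. For a real one-form $A$, let
\[
 \nabla^A=d+iA,\qquad H_A=(\nabla^A)^*\nabla^A.
\]
Denote by $E_1(A)\leq E_2(A)\leq\dots$ the eigenvalues of the magnetic Laplacian $H_A$, and by $p_t^A$ its heat kernel. The Feynman--Kac--It\^o formula says that
\begin{equation}\label{FKI}
 I(\lambda)=\frac{p_t^{\lambda\theta}(x,y)}{p_t(x,y)}.
\end{equation}

Write the non-zero eigenvalues of the skew-symmetric form $d\theta|_z$ as $\pm ib_j$ with $b_j>0$, and put $\Trp d\theta|_z=\sum_j b_j$. For loops in Euclidean space and constant $d\theta$, the phase is quadratic. Then $I(\lambda)$ is the inverse square root of a Fredholm determinant, which is evaluated by L\'evy's formula
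\[
 I(\lambda)=\prod_j\prod_{k=1}^\infty\left(1+\frac{t^2\lambda^2b_j^2}{\pi^2k^2}\right)^{-1}=\prod_j\frac{t\lambda b_j}{\sinh(t\lambda b_j)}.
\]
Thus the decay rate in this case is $t\,\Trp d\theta$.

For general forms, upper bounds were developed by Malliavin \cite{Mal}, Ikeda and Manabe \cite{IM}, Ueki \cite{Ueki94} and Erd\H{o}s \cite{Erd94}. In our setting the resulting estimate reads
\begin{equation}\label{KnownBound}
 \limsup_{\lambda\to\infty}\frac{\log|I(\lambda)|}{\lambda}\leq -t\min_{z\in M}\Trp d\theta|_z.
\end{equation}
Spectral theory shows that this rate is correct for the supremum over all endpoints. It gives no lower bound at prescribed endpoints, because the low eigenfunctions concentrate near the minima of the field and may be extremely small elsewhere. To our knowledge, exact rates at prescribed endpoints away from these minima were known only in special situations: for quadratic phases \cite{IM}, \cite{MT}, \cite{ST}, and for rotation invariant fields \cite{Ueki99}.

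\medskip

\textbf{Main results.} We use the words \emph{almost every} in the sense of prevalence \cite{HSY}. A Borel subset of the Fr\'echet space $\Omega^1(M)$ of smooth real one-forms is \emph{prevalent} if some compactly supported probability measure gives full mass to all of its translates. Prevalent sets are dense, and countable intersections of prevalent sets are prevalent.

If $d\theta$ vanishes at $z$, let $e(z)$ be the bottom of the spectrum of the magnetic Laplacian on the Euclidean space $T_zM$ whose field is the linearization of $d\theta$ at $z$. This number is positive unless the linearization vanishes \cite{HM}.

\begin{theorem}[The Decay Rate]\label{ThmRate}
Let $t>0$ and $x,y\in M$. For almost every $\theta\in\Omega^1(M)$, there is a set $\mathcal N\subset(0,\infty)$ of finite Lebesgue measure such that the following holds.
\begin{enumerate}[(i)]
\item If $d\theta$ has no zeros, then
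\[
 \lim_{\lambda\to\infty,\ \lambda\notin\mathcal N}\frac{\log|I(\lambda)|}{\lambda}=-t\min_{z\in M}\Trp d\theta|_z.
\]
\item If $d\theta$ has zeros, then
\[
 \lim_{\lambda\to\infty,\ \lambda\notin\mathcal N}\frac{\log|I(\lambda)|}{\lambda^{2/3}}=-t\min_{d\theta|_z=0}e(z).
\]
\end{enumerate}
For $n\geq4$, almost every form falls under (i). For $n=2$, every form falls under (ii).
\end{theorem}

Both cases follow from one comparison with the lowest eigenvalue.

\begin{theorem}\label{ThmComparison}
There is $\delta=\delta(n)>0$ with the following property. Let $t>0$ and $x,y\in M$. For almost every $\theta\in\Omega^1(M)$, we have
\begin{equation}\label{Comparison}
 \log|I(\lambda)|=-tE_1(\lambda\theta)+O\Bigl(\lambda^{-\delta}\bigl(E_1(\lambda\theta)+\lambda^{2/3}\bigr)\Bigr)
\end{equation}
as $\lambda\to\infty$ outside a set of finite Lebesgue measure. If $x=y$, the error term can be replaced by $O(\lambda^{1/2}\log^4\lambda)$.
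\end{theorem}

The rate is therefore not local. However short the time $t$, and however far $x$ and $y$ lie from the place where the field is weakest, that place determines the rate.

The proof has three parts. First, we add to $\lambda\theta$ an auxiliary potential which separates the lowest eigenvalue from the others by a large gap. Second, we place about $\lambda^{1/2}$ very weak scatterers along chains leading to $x$ and $y$. Each of them passes the ground state on to the next with a loss that is only polynomial in $\lambda$. The gap is large enough that the ground state then dominates the heat kernel at $(x,y)$, so there can be no cancellation. The auxiliary potential does not correspond to a small smooth perturbation of $\theta$. In the third part we scale it down, using that the heat kernel is an entire function of the potential.

The mechanism in the second part has precedents. Shklovskii and Efros \cite{SE} argued physically that repeated scattering replaces Gaussian decay in a magnetic field by exponential decay. Erd\H{o}s \cite{Erd96} showed that Gaussian decay of magnetic eigenfunctions can fail in the absence of analyticity.

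\medskip

\textbf{Further discussion.} Our results make no assertion about an individual form, and we do not determine the rate for real-analytic forms. Some forms must be excluded, as the following example of the rotation invariant type studied in \cite{Ueki99} shows.

\begin{example}[Round Spheres]
Let $n=2m$, let $M=S^n\subset\C^m\times\R$, and let $\theta$ be dual to the Killing field $\xi$ generating multiplication by $e^{is}$ on $\C^m$. Take for $y$ the north pole, and let $r$ be the distance from $y$. Then
\[
 H_{\lambda\theta}=\Delta-2i\lambda\xi+\lambda^2\sin^2r.
\]
The function $p_t^{\lambda\theta}(\cdot,y)$ is invariant under $\xi$, so it agrees with the heat kernel of $\Delta+\lambda^2\sin^2r$. By harmonic approximation at the two poles, the lowest eigenvalue of this operator is $n\lambda+o(\lambda)$. Hence $\limsup\lambda^{-1}\log|I(\lambda)|\leq-nt$. On the equator, however, $\Trp d\theta=n-2$. So the inequality \eqref{KnownBound} is strict for this form.
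\end{example}

Section~\ref{SecUpper} contains upper bounds and the asymptotics of the lowest eigenvalue. The chains of scatterers are built in Section~\ref{SecGround}, and the gap is opened in Section~\ref{SecGap}. Both theorems are proved in Section~\ref{SecProof}.

\section{The Magnetic Heat Kernel and the Lowest Eigenvalue}\label{SecUpper}

From now on, $\theta$ ranges over a fixed compact subset of $\Omega^1(M)$, and $\lambda$ is large. The letters $c,C$ denote positive constants which may change from line to line, also when they occur as exponents. They may depend on $M$, on $t$, on the compact set, and on the constants in the hypotheses of a statement, but not on $\lambda$ or $\theta$. We write $Q_A(u)=\|\nabla^Au\|^2$, where unmarked norms are $L^2$ norms.

The formula
\[
 H_Au=\Delta u-2i\langle A,du\rangle+i(d^*A)u+\langle A,A\rangle u,
\]
with the metric extended complex bilinearly, defines $H_A$ for complex forms as well. The Feynman--Kac--It\^o formula remains valid. It shows that $p_t^A(x,y)$ is entire on each finite-dimensional affine space of forms $A$.

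\begin{lemma}\label{LemGrowth}
Let $E=E_1(\lambda\theta)$, and let $a$ be a smooth complex one-form with $|a|\leq\sigma$ and $\|a\|_{C^1}\leq\lambda^C$. Then
\[
 |p_t^{\lambda\theta+a}(x,y)|\leq\lambda^C\exp\bigl(-tE+t(2\sigma\sqrt E+\sigma^2)\bigr).
\]
\end{lemma}

\begin{proof}
Put $A=\lambda\theta+a$. For $\|u\|=1$, we have
\[
 \Re(H_Au,u)=Q_{\Re A}(u)-\|u\Im a\|^2\geq E-2\sigma\sqrt E-\sigma^2,
\]
which bounds the operator norm of the semigroup. The Feynman--Kac--It\^o formula, the Cauchy--Schwarz inequality and the exponential martingale give
\[
 |e^{-\tau H_A}f|\leq e^{C\tau(\|a\|_\infty^2+\|d^*a\|_\infty)}\bigl(e^{-\tau\Delta}|f|^2\bigr)^{1/2}.
\]
For $\tau$ a sufficiently large negative power of $\lambda$, it follows that $\|p_\tau^A(x,\cdot)\|\leq\lambda^C$. The same bound holds for $p_\tau^A(\cdot,y)=p_\tau^{-A}(y,\cdot)$. Now split $t=\tau+(t-2\tau)+\tau$ and use $E\leq C\lambda^2$.
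\end{proof}

We need two elementary tools. The first is the localization formula
\begin{equation}\label{IMS}
 \sum_jQ_A(\chi_ju)=Q_A(u)+\sum_j\|u\,d\chi_j\|^2\leq Q_A(u)+CR^{-2}\|u\|^2
\end{equation}
for a standard partition $\sum\chi_j^2=1$ subordinate to balls of radius $R$. The second concerns functions $u$ supported in a coordinate chart. Integrating the identity $[\nabla^A_k,\nabla^A_l]=i(dA)_{kl}$ by parts gives
\begin{equation}\label{Commutator}
 \left|\int(dA)_{kl}\,|u|^2\,dz\right|\leq CQ_A(u).
\end{equation}

The next lemma is known, see \cite{Ueki94}, \cite{Mon}, \cite{HM}, \cite{HK}. We include the short argument.

\begin{lemma}\label{LemEnergy}
We have $E_1(\lambda\theta)=\lambda\min_M\Trp d\theta+O(\lambda^{3/4})$. If $\theta$ is fixed, and $d\theta$ is transverse to the zero section and has zeros, then
\[
 E_1(\lambda\theta)=\lambda^{2/3}\Bigl(\min_{d\theta|_z=0}e(z)+o(1)\Bigr).
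\]
\end{lemma}

\begin{proof}
Use \eqref{IMS} with $R=\lambda^{-3/8}$. On each ball, the metric is Euclidean up to a factor $1+O(R)$. After a gauge transformation, $\lambda\theta$ differs by $O(\lambda R^2)=O(\lambda^{1/4})$ from a potential with constant field. The spectrum of the constant field operator starts at $\lambda\Trp d\theta$, and all errors are $O(\lambda^{3/4})$. This gives the lower bound. For the upper bound, \eqref{IMS} and a magnetic translation provide a test function for the constant field operator at a minimum point. It is supported in the ball of radius $R$, and its energy is within $CR^{-2}$ of the bottom of the spectrum.

For the second claim, take $R=\lambda^{-1/3+\varepsilon}$ with $\varepsilon=1/100$. On a ball at distance at least $\lambda^{-1/3+2\varepsilon}$ from the zero set, \eqref{Commutator} bounds the energy below by $c\lambda^{2/3+2\varepsilon}$. On each remaining ball, use normal coordinates at a nearest zero $z$. Up to gauge, $\lambda\theta$ differs by $O(\lambda^{6\varepsilon})$ from the potential of the linearized field. By scaling, the spectrum of that model starts at $\lambda^{2/3}e(z)$. All errors are $o(\lambda^{2/3})$. The upper bound follows by rescaling compactly supported test functions for the model.
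\end{proof}

Finally, we fix the forms from which all perturbations will be built. Choose a finite atlas. For each $m\geq1$, choose a non-negative partition of unity $(\chi_{m,i})_i$ with uniformly bounded overlap. Each $\chi_{m,i}$ is to be supported in a set of diameter at most $C2^{-m}$ inside a fixed compact part of a chart, with
\[
 \|\chi_{m,i}\|_{C^k}\leq C_k2^{mk},\qquad \int\chi_{m,i}\geq c2^{-mn}.
\]
In the coordinates of that chart, call $\chi_{m,i}\,dz^k$ and $\chi_{m,i}\,z^l\,dz^k$ the \emph{forms of level $m$}. List all these forms in order of increasing level as $\beta_1,\beta_2,\dots$. Then $\|\beta_j\|_{C^k}\leq C_kj^k$, and the forms of level $m$ have index at most $C2^{mn}$.

A form $a$, depending on $\lambda$ and $\theta$, is called \emph{admissible} if
\begin{equation}\label{Admissible}
 a=\sum_{j\leq\lambda^C}c_j\beta_j,\qquad c_j\in\R,\quad|c_j|\leq\lambda^C.
\end{equation}
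Patching the first order Taylor polynomials of a form $\alpha$ with the $\chi_{m,i}$ approximates $\alpha$ in $C^1$ to within $C2^{-m}\|\alpha\|_{C^2}$. Hence for each fixed $q$, every real form with $\|\alpha\|_{C^2}\leq\lambda^C$ is within $\lambda^{-q}$ in $C^1$ of an admissible form. The same approximation shows that there is $J_0$ such that $d\beta_1,\dots,d\beta_{J_0}$ span $\Lambda^2T_z^*M$ at every point $z$.

\section{Lower Bounds for the Ground State}\label{SecGround}

Fix a large integer $k_0$, depending only on $n$. In this section, we consider real potentials $A=\lambda\theta+a$ satisfying
\begin{equation}\label{Standing}
 |a|\leq C\lambda^{1/2},\qquad|d^*a|\leq C\lambda,\qquad\|a\|_{C^{k_0}}\leq\lambda^C,\qquad E_2(A)-E_1(A)\geq\lambda^{-C}.
\end{equation}
By Lemma~\ref{LemEnergy}, $E_1(A)\leq C\lambda$. Let $\psi_A$ be a normalized ground state, let $P_A$ be the projection onto it, and let
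\[
 S_A=\bigl(H_A-E_1(A)\bigr)^{-1}(1-P_A)
\]
be the reduced resolvent. Our aim is the following result.

\begin{proposition}\label{PropGround}
Assume \eqref{Standing}, and let $q>0$ and $x,y\in M$. There is an admissible form $a'$ with $\|a'\|_{C^{k_0}}\leq\lambda^{-q}$ such that
\[
 |\psi_{A+a'}(x)\,\psi_{A+a'}(y)|\geq\exp(-C\lambda^{1/2}\log\lambda).
\]
\end{proposition}

We first collect three standard facts.

\medskip

\emph{Polynomial bounds.} The constants in elliptic estimates depend polynomially on finitely many derivatives of the coefficients. We take $k_0$ large enough for all derivatives used below, which have order at most $n+4$. In this range of orders, the gap in \eqref{Standing} gives
\begin{equation}\label{Poly}
 \|\psi_A\|_{C^k}\leq\lambda^C,\qquad\|S_A\|_{H^s\to H^{s+2}}\leq\lambda^C,\qquad|\nabla_z^kS_A(w,z)|\leq\left(\frac{\lambda}{d(w,z)}\right)^C.
\end{equation}
The last bound follows from the second by interior estimates, because $g=S_A(w,\cdot)$ solves
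\begin{equation}\label{GreenEq}
 \bigl(H_{-A}-E_1(A)\bigr)g=\delta_w-\psi_A(w)\overline{\psi_A}.
\end{equation}
Suppose that $A$ is changed by a form of $C^{k_0}$ norm $\kappa$, where $\kappa$ is below a sufficiently large negative power of $\lambda$. Then \eqref{Standing} and \eqref{Poly} persist with uniform constants. By the resolvent identity and interior estimates, $P_A(w,z)$ changes by at most $\kappa\lambda^C$, and $S_A(w,z)$ changes by at most $\kappa(\lambda/d(w,z))^C$. The kernel of the Riesz projection $P_A$ extends holomorphically to complex perturbations of this size and remains bounded by $\lambda^C$.

\medskip

\emph{Unique continuation.} Put $r=c_0\lambda^{-1/2}$, where $c_0$ is a small constant. On a ball of radius $20r$, remove the value of $\lambda\theta$ at the center by a gauge transformation, and rescale the ball to unit size. By \eqref{Standing}, the operator $H_{\pm A}-E_1(A)$ becomes the Laplacian of an almost Euclidean metric plus lower order terms with coefficients $O(c_0)$. For small $c_0$, its Dirichlet problem is therefore uniquely solvable, with uniform $W^{2,p}$ estimates for a fixed $p>n$.

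Moreover, solutions of the homogeneous equation satisfy the three-ball inequality
\[
 \|u\|_{L^2(B_s)}\leq(Cs/\rho)^{C\tau}\|u\|_{L^2(B_\rho)}+Ce^{-\tau}\|u\|_{L^2(B_{2s})}
\]
for concentric balls with $2\rho\leq s\leq10r$ and all $\tau\geq C$. This is the usual consequence of the Carleman estimate with singular weight, which applies to complex solutions of $|\Delta u|\leq C(|u|+|du|)$; see \cite{Aro}, \cite[Section~17.2]{Hor}, \cite{Bak}. We use it with $s$ comparable to $r$ and $\tau$ a large multiple of $\log\lambda$. If $\|u\|_{L^2(B_s)}\geq\lambda^{-C}$ and $\|u\|_{L^2(B_{2s})}\leq\lambda^C$, it yields
\begin{equation}\label{ThreeBall}
 \|u\|_{L^2(B_\rho)}\geq\exp\bigl(-C\log(s/\rho)\log\lambda\bigr).
\end{equation}

\medskip

\emph{Cartan's lemma.} Let $f$ be holomorphic with $|f|\leq1$ on the disk $\{|s|<4\}$, and suppose that $\max_{[0,1]}|f|\geq e^{-D}$, where $D\geq1$. Then every set $F\subset[0,1]$ of measure $\nu>0$ satisfies
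\begin{equation}\label{Cartan}
 \sup_F|f|\geq(\nu/C)^{CD},
\end{equation}
with an absolute constant $C$; see \cite[Lecture~11]{Lev}.

\medskip

Prop.~\ref{PropGround} rests on two lemmas, whose proofs are postponed to the end of this section. The first finds a link of the chain. The second moves the ground state across a link.

\begin{lemma}\label{LemLink}
Assume \eqref{Standing}. There is $C_0>0$ such that if $|\psi_A(w)|\leq\lambda^{-C_0}$ and $d(w,w')=4r$, then $|S_A(w,z)|\geq\lambda^{-C}$ for some $z\in B(w',r)$.
\end{lemma}

\begin{lemma}[One Scatterer]\label{LemScatter}
Assume \eqref{Standing}, let $p,q\geq1$, and put $\rho=\lambda^{-p}$. Suppose that
\[
 d(w,z)\geq\lambda^{-1},\qquad|S_A(w,z)|\geq\lambda^{-p},\qquad|dA|_z|\geq\lambda^{-p}\qquad\text{for all }z\in B(z_0,2\rho).
\]
Suppose also that $m:=\sup_{B(z_0,\rho)}|\psi_A|\geq e^{-\lambda}$. Then there is an admissible form $b$ with $\|b\|_{C^{k_0}}\leq\lambda^{-q}$ and
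\[
 |\psi_{A+b}(w)|\geq\lambda^{-C}m.
\]
\end{lemma}

The constant in the last inequality does not depend on $m$. This is what allows us to iterate the lemma when $m$ is already far smaller than any power of $\lambda$.

\begin{proof}[Proof of Prop.~\ref{PropGround}]
We may increase $q$. We treat the point $x$ first, and we may assume that $|\psi_A(x)|<\lambda^{-C_0}$.

\emph{Step 1.} Choose $z_*$ with $|\psi_A(z_*)|\geq\operatorname{vol}(M)^{-1/2}$, and set $w_0=x$. Given $w_k$, let $w'$ be the point at distance $4r$ from $w_k$ on a shortest geodesic to $z_*$. If $k=0$ and $d(x,z_*)<4r$, take any point at distance $4r$ from $x$. Lemma~\ref{LemLink} provides $w_{k+1}\in B(w',r)$ with
\[
 |S_A(w_k,w_{k+1})|\geq\lambda^{-C}.
\]
We stop at the first $N\geq1$ for which $|\psi_A(w_N)|\geq\lambda^{-C_0}$ or $d(w_N,z_*)\leq9r$. Except possibly at the first step, the distance to $z_*$ drops by at least $3r$ each time. Hence $N\leq C\lambda^{1/2}$. In either case, $|\psi_A|\geq\lambda^{-C_0}$ at some point within distance $9r$ of $w_N$.

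\emph{Step 2.} We make the field non-zero along the chain. Let $\kappa\leq\lambda^{-q-1}$ be a negative power of $\lambda$. Choose it so small that perturbations of $C^{k_0}$ norm $O(\kappa)$ preserve the lower bounds of Step~1 up to a factor two. Consider
\[
 A_1=A+\sum_{j\leq J_0}s_j\beta_j,
\]
with $(s_j)$ uniformly distributed in $[-\kappa,\kappa]^{J_0}$. At any given point, the probability that $|dA_1|<\kappa/\lambda$ is at most $C/\lambda$. Thus for some choice of $(s_j)$, we have $|dA_1|\geq\kappa/\lambda$ at all $w_k$.

By the derivative bounds, there is a fixed $p$ such that, with $\rho=\lambda^{-p}$,
\begin{equation}\label{Links}
 |S_{A_1}(w_{k-1},\cdot)|\geq2\lambda^{-p}\quad\text{and}\quad|dA_1|\geq2\lambda^{-p}\quad\text{on }B(w_k,2\rho),\qquad1\leq k\leq N.
\end{equation}
The $L^2$ norm of $\psi_{A_1}$ on $B(w_N,10r)$ is at least $\lambda^{-C}$, again by the derivative bounds. Hence \eqref{ThreeBall} gives
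\[
 \sup_{B(w_N,\rho)}|\psi_{A_1}|\geq\exp(-C\log^2\lambda).
\]

\emph{Step 3.} Choose $q'\geq q+2$ so large that perturbations of $A_1$ of $C^{k_0}$ norm at most $\lambda^{1-q'}$ preserve \eqref{Links} up to a factor two. Apply Lemma~\ref{LemScatter}, with exponent $q'$, to $(w,z_0)=(w_{k-1},w_k)$ for $k=N,N-1,\dots,1$. At each stage we use the potential produced by the preceding stage. The total perturbation has norm at most $N\lambda^{-q'}\leq\lambda^{1-q'}$, so all constants are uniform. Throughout the induction, the amplitude $m$ is at least
\[
 \lambda^{-CN}\exp(-C\log^2\lambda)\geq\exp(-C\lambda^{1/2}\log\lambda)\geq e^{-\lambda}.
\]
We obtain an admissible form $a_x$ of norm at most $\lambda^{-q}$ with $|\psi_{A+a_x}(x)|\geq\exp(-C\lambda^{1/2}\log\lambda)$.

\emph{Step 4.} Construct $a_y$ in the same way, and set $A_s=A+(1-s)a_x+sa_y$. The functions $P_{A_s}(x,x)$ and $P_{A_s}(y,y)$ are holomorphic and bounded by $\lambda^C$ for $|s|<4$. They are at least $\exp(-C\lambda^{1/2}\log\lambda)$ at $s=0$ and $s=1$, respectively. By \eqref{Cartan}, each satisfies a lower bound of the same form on a subset of $[0,1]$ of measure at least $2/3$. Any $s$ in both subsets gives the required perturbation.
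\end{proof}

It remains to prove the two lemmas. We abbreviate $\psi=\psi_A$, $S=S_A$, $E=E_1(A)$ and $g=S(w,\cdot)$.

\begin{proof}[Proof of Lemma~\ref{LemLink}]
Solve $(H_A-E)v=0$ on $B(w,8r)$, with boundary value one in the local gauge described above. For small $c_0$, we have $1/2\leq|v|\leq2$ and $|\nabla^Av|\leq C/r$. Let $\chi$ be a cutoff function which equals one on $B(w,3r)$ and is supported in $B(w,5r)$. Testing \eqref{GreenEq} against $\chi v$ gives
\[
 \int g\,(H_A-E)(\chi v)=v(w)-\psi(w)\int\chi v\overline\psi.
\]
The right hand side has modulus at least $1/4$. The integrand on the left is supported in the annulus $U=\{3r\leq d(w,\cdot)\leq5r\}$. Hence $\|g\|_{L^2(U)}\geq\lambda^{-C}$.

Next, solve $(H_{-A}-E)v_1=\psi(w)\overline\psi$ on $B(w,8r)$ with zero boundary values. Then $\|v_1\|\leq\lambda^{C-C_0}$, and $g+v_1$ solves the homogeneous equation away from $w$. For large $C_0$, its $L^2$ norm is at least $\lambda^{-C}$ on some ball of radius $r/4$ centered in $U$. By \eqref{Poly}, its norm on $\{2r\leq d(w,\cdot)\leq6r\}$ is at most $\lambda^C$.

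Since $n\geq2$, the annulus $U$ is connected. We can therefore join the center of that ball to $w'$ inside $U$ by a bounded number of steps of length at most $r/4$. Applying \eqref{ThreeBall} with $s=r/2$ and $\rho=r/4$ at each step gives
\[
 \|g+v_1\|_{L^2(B(w',r))}\geq\lambda^{-C},
\]
where $C$ is independent of $C_0$. For large $C_0$ the contribution of $v_1$ is negligible, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemScatter}]
\emph{Step 1.} Put $\rho_1=\rho\lambda^{-2}$. We claim that there is $z_1\in B(z_0,3\rho/2)$ with
\[
 m_1:=|\psi(z_1)|\geq m,\qquad|\psi|\leq2m_1\quad\text{on }B(z_1,\rho_1).
\]
Indeed, start at a point of $\overline{B(z_0,\rho)}$ where $|\psi|=m$. As long as the second condition fails, move by at most $\rho_1$ so as to double $|\psi|$. Since $m\geq e^{-\lambda}$ and $|\psi|\leq\lambda^C$, this ends after at most $C\lambda$ moves. Interior estimates now give
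\begin{equation}\label{Relative}
 |\nabla^k\psi|\leq\lambda^Cm_1\quad\text{on }B(z_1,\rho_1/2),\qquad k\leq n+4.
\end{equation}

\emph{Step 2.} On this ball, consider the one-form
\[
 \omega=g\nabla^A\psi-\psi\nabla^{-A}g=g^2\,(d+2iA)\frac\psi g.
\]
It satisfies
\[
 (d+2iA\wedge)\frac{\omega}{g^2}=2i\,\frac\psi g\,dA.
\]
At $z_1$, the right hand side has norm at least $\lambda^{-C}m_1$. Since $|g|\geq\lambda^{-p}$, it follows that $|\omega|+|\nabla\omega|\geq\lambda^{-C}m_1$ at $z_1$. By \eqref{Poly} and \eqref{Relative}, the $C^2$ norm of $\omega$ on the ball is at most $\lambda^Cm_1$. Taylor's formula therefore gives a point $z_2\in B(z_1,\rho_1/4)$ with $|\omega(z_2)|\geq\lambda^{-C}m_1$.

Choose a level $\ell$ such that $2^{-\ell}$ is comparable to a sufficiently large negative power of $\lambda$, and choose $\chi_{\ell,i}$ with $z_2$ in its support. On this support, $\omega$ is constant up to a small relative error. So one of the forms $\beta=\chi_{\ell,i}\,dz^k$ is supported in $B(z_1,\rho_1/2)$ and satisfies
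\begin{equation}\label{Response}
 \left|\int\langle\beta,\omega\rangle\right|\geq\lambda^{-C}m_1.
\end{equation}

\emph{Step 3.} Write $H_{A+s\beta}=H_A+sT+s^2|\beta|^2$, where $Tu=-2i\langle\beta,\nabla^Au\rangle+i(d^*\beta)u$. Using $d(g\psi)=g\nabla^A\psi+\psi\nabla^{-A}g$, we find
\begin{equation}\label{FirstOrder}
 (ST\psi)(w)=\int g\,T\psi=-i\int\langle\beta,\omega\rangle.
\end{equation}
Set $\dot E=(T\psi,\psi)$ and $\varphi=\psi-sST\psi$. Since $(H_A-E)ST\psi=T\psi-\dot E\psi$, we have
\[
 (H_{A+s\beta}-E-s\dot E)\varphi=s^2\Bigl(|\beta|^2\psi-(T+s|\beta|^2-\dot E)ST\psi\Bigr).
\]
The functions $T\psi$ and $|\beta|^2\psi$ involve $\psi$ only on the support of $\beta$. By \eqref{Relative} and \eqref{Poly}, the right hand side therefore has $H^n$ norm at most $s^2\lambda^Cm_1$.

If $|s|$ is below a sufficiently large negative power of $\lambda$, then $E+s\dot E$ is at distance at least $\lambda^{-C}$ from all eigenvalues of $H_{A+s\beta}$ but the first. Elliptic estimates and the Sobolev embedding then give
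\[
 \|(1-P_{A+s\beta})\varphi\|_\infty\leq s^2\lambda^Cm_1.
\]
Together with \eqref{FirstOrder}, this yields
\[
 (P_{A+s\beta}\varphi)(w)=\psi(w)+is\int\langle\beta,\omega\rangle+O(s^2\lambda^Cm_1).
\]
For one of the two signs of $s$, the sum of the first two terms is at least as large in modulus as the second. Take $|s|$ to be a negative power of $\lambda$ so small that \eqref{Response} dominates the error and $\|s\beta\|_{C^{k_0}}\leq\lambda^{-q}$. The function $P_{A+s\beta}\varphi$ is a multiple of $\psi_{A+s\beta}$ and has norm at most two. Hence $b=s\beta$ has the required property.
\end{proof}

\section{Opening a Spectral Gap}\label{SecGap}

Prop.~\ref{PropGround} requires a simple ground state. Moreover, for $x\neq y$, the contribution of the ground state to the heat kernel could be cancelled by other eigenfunctions. The next result deals with both difficulties. In this section, $E=E_1(\lambda\theta)$, $H=H_{\lambda\theta}$ and $Q=Q_{\lambda\theta}$.

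\begin{proposition}\label{PropGap}
Let $1\leq\Lambda\leq\lambda$ and $\mu=E+\Lambda+\lambda\Lambda^{-1/2}$. There is an admissible form $a$ with $|a|\leq C\Lambda^{1/2}$ and $|d^*a|\leq1$ such that $A=\lambda\theta+a$ satisfies
\begin{equation}\label{Gap}
 E_1(A)\leq E+C\Lambda,\qquad E_2(A)-E_1(A)\geq c\Lambda(\Lambda/\mu)^{n(n+2)/4}.
\end{equation}
\end{proposition}

\begin{proof}
We first produce the gap with a scalar potential. Then we imitate that potential by a rapidly oscillating one-form, a standard device in homogenization.

\emph{Step 1.} Let $R=R_0\Lambda^{-1/2}$, with $R_0$ a small constant. By \eqref{IMS}, there is a function $u$ of norm one, supported in a ball $B(z,R)$, with $Q(u)\leq E+C_1\Lambda$. The components of $\lambda\,d\theta$ vary by at most $C\lambda R$ on $B(z,4R)$. Hence \eqref{Commutator} implies
\begin{equation}\label{LocalField}
 \lambda|d\theta|\leq C\mu\quad\text{on }B(z,4R).
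\end{equation}
Let $W_1=2C_1\Lambda\chi_1$, where the cutoff function $0\leq\chi_1\leq1$ equals one on $B(z,R)$ and is supported in $B(z,2R)$. Let $E'$ be the lowest eigenvalue of $H-W_1$, with normalized eigenfunction $\phi$. Then
\[
 E-\int W_1|\phi|^2\leq E'\leq E-C_1\Lambda,
\]
so $\int\chi_1|\phi|^2\geq1/2$. Given $\rho\leq R$, there is consequently a point $z_1\in B(z,2R)$ with
\[
 \int_{B(z_1,\rho)}|\phi|^2\geq c(\rho^2\Lambda)^{n/2}.
\]

\emph{Step 2.} Define $\rho$ by $\rho^2\mu=c_1(\Lambda/\mu)^{n/2}$, where $c_1$ is a small constant. Let $W_2=\Lambda\chi_2$, where $0\leq\chi_2\leq1$ equals one on $B(z_1,\rho)$ and is supported in $B(z_1,2\rho)$. Denote the two lowest eigenvalues of $H-W_1-W_2$ by $E_1''$ and $E_2''$. Testing with $\phi$ gives
\begin{equation}\label{First}
 E_1''\leq E'-c\Lambda(\rho^2\Lambda)^{n/2}.
\end{equation}
We claim that
\begin{equation}\label{Second}
 E_2''\geq E'-C\Lambda(\rho^2\mu)^{(n+2)/2}.
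\end{equation}
We may assume that $E_2''\leq E'$, so that both eigenvalues are $O(\mu)$. On $B(z_1,R_0\mu^{-1/2})$, use the radial gauge. By \eqref{LocalField}, the magnetic potential is then $O(\mu^{1/2})$. Its divergence is $O(\mu+\lambda\mu^{-1/2})=O(\mu)$. After rescaling, interior $W^{2,p}$ estimates show that both normalized eigenfunctions have covariant derivative at most $C\mu^{(n+2)/4}$ on the ball of half the radius.

Choose a function $v$ of norm one in their span with $v(z_1)=0$. Then $|v|\leq C\rho\mu^{(n+2)/4}$ on $B(z_1,2\rho)$. Since
\[
 E_2''\geq\bigl((H-W_1-W_2)v,v\bigr)\geq E'-\int W_2|v|^2,
\]
we obtain \eqref{Second}. The constants in \eqref{First} and \eqref{Second} do not depend on $c_1$. For small $c_1$, these two inequalities therefore give
\[
 E_2''-E_1''\geq c\Lambda(\Lambda/\mu)^{n(n+2)/4}.
\]
Put $W=(2C_1+2)\Lambda-W_1-W_2$. Then $\Lambda\leq W\leq C\Lambda$, and the eigenvalues of $H+W$ satisfy the bounds in \eqref{Gap}. With standard cutoff functions, each derivative of $W$ is bounded by a power of $\lambda$.

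\emph{Step 3.} Choose a fixed finite partition $\sum_l\zeta_l^2=1$ subordinate to charts. On the $l$-th chart, let $f_l$ be the first coordinate, and let $\xi_l$ be a unit one-form orthogonal to $df_l$. Put $k_l=L^lk$, where $k$ is a large parameter. We take the constant $L$ so large that the functions $2k_lf_l$ and $k_lf_l\pm k_jf_j$, $j\neq l$, have gradient at least $ck$ on the relevant supports. Define
\[
 \Omega=\sum_l\frac{\sqrt{2W}\,\zeta_l\sin(k_lf_l)}{k_l\,|df_l|^2}\,df_l\wedge\xi_l,\qquad\alpha=d^*\Omega.
\]
Then $d^*\alpha=0$, $|\Omega|\leq\lambda^C/k$, and
\[
 \alpha=-\sum_l\sqrt{2W}\,\zeta_l\cos(k_lf_l)\,\xi_l+O(\lambda^C/k).
\]
For any smooth function $u$, we have
\[
 Q_{\lambda\theta+\alpha}(u)-Q(u)-\int W|u|^2=2\int\bigl\langle\Omega,d\Im(\overline u\,\nabla^{\lambda\theta}u)\bigr\rangle+\int(|\alpha|^2-W)|u|^2.
\]
In the first integral on the right, $|d\Im(\overline u\,\nabla^{\lambda\theta}u)|\leq C|\nabla^{\lambda\theta}u|^2+C\lambda|u|^2$. In the second, $|\alpha|^2-W$ is, up to $O(\lambda^C/k)$, a sum of terms oscillating with the phases listed above. We integrate these by parts once, using $|d|u|^2|\leq2|u||\nabla^{\lambda\theta}u|$. Altogether, the right hand side has modulus at most
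\[
 \lambda^Ck^{-1}\bigl(Q(u)+\|u\|^2\bigr).
\]

Take $k$ to be a sufficiently large power of $\lambda$. The two lowest eigenvalues are at most $C\lambda^2$, and the required gap is at least $\lambda^{-C}$. So the min-max principle gives \eqref{Gap} for $\lambda\theta+\alpha$. Finally, $\|\alpha\|_{C^2}\leq\lambda^C$. We may thus replace $\alpha$ by an admissible form which is so close to it in $C^1$ that all the estimates persist.
\end{proof}

We can now bound the heat kernel from below for one well-chosen potential. Set $\delta_0=(9n^2+18n+24)^{-1}$ and
\begin{equation}\label{DefD}
 D=D(\lambda,\theta)=\begin{cases}\lambda^{-\delta_0}(E+\lambda^{2/3})&\text{if }x\neq y,\\ \lambda^{1/2}\log\lambda&\text{if }x=y.\end{cases}
\end{equation}
For large $\lambda$, the first expression is larger than the second.

\begin{proposition}\label{PropOneForm}
There is an admissible form $a$ such that the entire function $f(s)=p_t^{\lambda\theta+sa}(x,y)$ satisfies
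\[
 |f(1)|\geq e^{-tE-CD},\qquad\sup_{|s|<4}|f(s)|\leq e^{-tE+CD}.
\]
\end{proposition}

\begin{proof}
Take $\Lambda=1$ if $x=y$, and $\Lambda=\lambda^{-2\delta_0}(E+\lambda^{2/3})$ otherwise. The potential given by Prop.~\ref{PropGap} satisfies \eqref{Standing}. Apply Prop.~\ref{PropGround} to it, with $q$ so large that \eqref{Gap} persists. Let $a$ be the sum of the two perturbations, and let $A=\lambda\theta+a$. Then $|a|\leq C\Lambda^{1/2}$, and in both cases $\sqrt{\Lambda E}+\Lambda\leq CD$. The upper bound now follows from Lemma~\ref{LemGrowth}.

If $x=y$, all terms in the eigenfunction expansion of $p_t^A(x,x)$ are non-negative. The first of them is at least $e^{-tE-CD}$.

If $x\neq y$, then $\Lambda\geq\lambda^{2/3-2\delta_0}$ and $\Lambda/\mu\geq c\lambda^{-3\delta_0}$. Our choice of $\delta_0$ gives
\[
 E_2(A)-E_1(A)\geq c\lambda^{7/12}.
\]
Put $\tau=\lambda^{-2}$. The Cauchy--Schwarz inequality, together with $|p^A_\tau|\leq p_\tau$ and $E_2(A)\leq C\lambda^2$, shows that
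\[
 \bigl|p_t^A(x,y)-e^{-tE_1(A)}\psi_A(x)\overline{\psi_A(y)}\bigr|\leq e^{-(t-\tau)E_2(A)}\sup_zp_\tau(z,z)\leq\lambda^Ce^{-tE_2(A)}.
\]
Since $\lambda^{7/12}$ grows faster than $\lambda^{1/2}\log\lambda$, the ground state term dominates. As $E_1(A)\leq E+C\Lambda$, the lower bound follows.
\end{proof}

\section{The Decay Rate for Almost Every Form}\label{SecProof}

We need a version of \eqref{Cartan} in many variables. It follows from the ray argument of Brudnyi and Ganzburg \cite{BG}.

\begin{lemma}\label{LemCube}
Let $K\subset\R^J$ be a closed cube, and let $f$ be entire on $\C^J$. Suppose that $|f(u+s(v-u))|\leq1$ for all $u,v\in K$ and $|s|<4$, and that $\max_K|f|\geq e^{-D'}$ with $D'\geq1$. If a Borel set $F\subset K$ has relative volume at least $\nu>0$, then
\[
 \sup_F|f|\ge\left(\frac{\nu}{CJ}\right)^{CD'}.
\]
\end{lemma}

\begin{proof}
Use polar coordinates about a maximum point of $|f|$ in $K$. Parametrize each segment from this point to $\partial K$ by $s\in[0,1]$. The conditional distribution of the normalized volume on such a segment is $Js^{J-1}ds\leq J\,ds$. Hence $F$ meets some segment in a set of parameters of measure at least $\nu/J$. Apply \eqref{Cartan} on this segment.
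\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmComparison}]
By \eqref{FKI} and Lemma~\ref{LemGrowth}, every form satisfies
\begin{equation}\label{Upper}
 \log|I(\lambda)|\leq-tE_1(\lambda\theta)+C\log\lambda.
\end{equation}
For the lower bound, let $u_1,u_2,\dots$ be independent and uniformly distributed in $[-1,1]$, and put
\[
 \eta=\sum_{j=1}^\infty\varepsilon_ju_j\beta_j,\qquad\varepsilon_j=\exp(-\log^2j).
\]
The series converges in every $C^k$, uniformly in $(u_j)$. So the law of $\eta$ has compact support in $\Omega^1(M)$. Fix an arbitrary $\theta_0\in\Omega^1(M)$. We show that $\theta=\theta_0+\eta$ has the required property almost surely. Since $\theta$ stays in a compact set, all preceding estimates are uniform in $\eta$.

\emph{Step 1.} Fix a large $\lambda$. Choose $J\leq\lambda^C$ such that the forms given by Prop.~\ref{PropOneForm} involve only $\beta_1,\dots,\beta_J$. Condition on the $u_j$ with $j>J$. Divide $[-1,1]^J$ into congruent cubes whose side $h$ is comparable to $\lambda^{-3}$, and fix one such cube $K$.

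Let $\theta_K$ be the form corresponding to the center of $K$, and write $E=E_1(\lambda\theta_K)$ and $D=D(\lambda,\theta_K)$. On $K$, and on the complex disks appearing in Lemma~\ref{LemCube}, we have
\[
 \|\lambda\theta-\lambda\theta_K\|_{C^1}\leq C\lambda^{-2}.
\]
Thus $E_1(\lambda\theta)=E+O(1)$ on $K$. By Lemma~\ref{LemGrowth}, $|p_t^{\lambda\theta}(x,y)|\leq e^{-tE+CD}$ on those disks.

\emph{Step 2.} Let $a$ and $f$ be given by Prop.~\ref{PropOneForm} for $\theta_K$. By \eqref{Admissible}, the form $\theta_K+sa/\lambda$ corresponds to a point of $K$ whenever
\[
 0\leq s\leq\nu_0:=h\,\varepsilon_J\,\lambda^{-C}.
\]
Here $\nu_0\geq\exp(-C\log^2\lambda)$. Normalize $f$ by its upper bound, and apply \eqref{Cartan} with $F=[0,\nu_0]$. This gives
\[
 \max_K|p_t^{\lambda\theta}(x,y)|\geq\exp(-tE-CD\log^2\lambda).
\]

\emph{Step 3.} Apply Lemma~\ref{LemCube} to the normalized heat kernel, with $D'=CD\log^2\lambda$ and $\nu=\lambda^{-2}$. Since $J\leq\lambda^C$, there is a constant $C_2$ such that the inequality
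\begin{equation}\label{Bad}
 |p_t^{\lambda\theta}(x,y)|<\exp\bigl(-tE_1(\lambda\theta)-C_2D(\lambda,\theta)\log^3\lambda\bigr)
\end{equation}
holds on a subset of $K$ of relative volume at most $\lambda^{-2}$. Sum over the cubes and integrate over the remaining $u_j$. We find that \eqref{Bad} has probability at most $\lambda^{-2}$ for all $\lambda\geq\lambda_0$.

By Fubini's theorem, the set of $\lambda\geq\lambda_0$ satisfying \eqref{Bad} has finite expected Lebesgue measure. Hence its measure is finite almost surely. Outside this set, \eqref{Upper} and \eqref{DefD} give both assertions of the theorem, with $\delta=\delta_0/2$. The set of forms for which they hold is Borel, because $p_t^{\lambda\theta}(x,y)$ and $E_1(\lambda\theta)$ are continuous in $(\lambda,\theta)$. Since $\theta_0$ was arbitrary, this set is prevalent.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmRate}]
The forms $d\beta_1,\dots,d\beta_{J_0}$ span $\Lambda^2T^*M$ at every point. By the parametric transversality theorem, $d(\theta_0+\sum_{j\leq J_0}s_j\beta_j)$ is transverse to the zero section for every $\theta_0$ and Lebesgue almost every $(s_j)$. So transversality of $d\theta$ is a prevalent property.

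For $n\geq4$ the bundle $\Lambda^2T^*M$ has rank larger than $n$, and transversality means that $d\theta$ has no zeros. For $n=2$ the form $d\theta$ always has a zero, by Stokes' theorem on the orientation cover.

Now combine Thm.~\ref{ThmComparison} with Lemma~\ref{LemEnergy}. In case (i), the error in \eqref{Comparison} is $O(\lambda^{1-\delta})$. In case (ii), it is $O(\lambda^{2/3-\delta})$. This gives the two limits.
\end{proof}

\begin{remark}
Equality in \eqref{KnownBound} is also generic in the sense of Baire. Indeed, for each positive integer $N$, consider the set of $\theta$ such that
\[
 |I(\lambda)|>\exp\Bigl(-\lambda t\min_M\Trp d\theta-\frac{\lambda}{N}\Bigr)\quad\text{for some }\lambda>N.
\]
This set is open. By Thm.~\ref{ThmRate} it is prevalent, and hence dense. Equality holds in \eqref{KnownBound} on the intersection of these sets.
\end{remark}

\end{document}
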